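\documentclass[11pt,reqno]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\rh}{\check\rho}
\newcommand{\al}{\alpha}
\newcommand{\del}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\MOp}{MOp}

\begin{document}
\title{Affine opers on the disc and the Toda mass matrix}
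\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be an affine Kac--Moody algebra. A theorem of Young identifies the functions on the space of $\g$-opers on the formal disc with the joint kernel $W$ of the classical screening operators, compatibly with changes of coordinate, and shows that $W$ has just two generators.

We give an elementary, self-contained proof. Both sides are computed from one fact of linear algebra: the mass matrix of affine Toda theory is invertible. The argument needs no exponents, quasi-canonical form, Serre relations or cohomology, and it is the same in all affine types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}
This paper compares two algebras attached to a Kac--Moody algebra $\g$ and the formal disc $D$. One is cut out of a Fock module by \emph{screening operators}. The other consists of the functions on a space of gauge classes of connections, called \emph{opers}.

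\subsection{}
We first recall what happens in finite type. Write $\cO=\CC[[t]]$, and let $\pi_0$ be the classical vacuum Fock module built on the Cartan subalgebra $\h\subset\g$. Each simple root gives a screening operator on $\pi_0$, and their joint kernel $W$ is the classical $W$-algebra. It has one generator for each node of the Dynkin diagram \cite{FF}. It also has a geometric meaning \cite[\S11]{Fr}, expressed by the diagram
\begin{equation}\label{square}
\begin{tikzcd}
\pi_0 \arrow[r,"\sim"] & \Fun\MOp_\g(D)\\
W \arrow[u,hook] \arrow[r,"\sim"] & \Fun\Op_\g(D) \arrow[u,hook]
\end{tikzcd}
\end{equation}
The arrow on the right is the pullback along the map which takes a Miura oper to its gauge class.

\subsection{}
From now on $\g$ is of affine type, twisted or untwisted, and $\h$ is its full Cartan subalgebra. Besides the conformal vector $\overline\omega$, the Fock module now has a distinguished state $\delta_{-1}$, given by the imaginary root. We shall prove the following result of Young \cite[Theorem 1 and \S9.9]{Y}. All the terms in it are defined in the body of the paper.

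\begin{thm}\label{main}
In every affine type there is a commutative diagram \eqref{square} of algebras, whose horizontal maps are isomorphisms and whose vertical maps are injective. All four maps are equivariant for $\Aut\cO$ and $\Der\cO$. As a differential algebra, $W$ is freely generated by $\delta_{-1}$ and $\overline\omega$.
\end{thm}

Along the way we recover the classification of opers on $D$ by an affine connection and a quadratic differential. The other constructions of \cite{Y}, which concern integrals of motion and bundles on $\mathbb P^1$, are not treated here.

\subsection{}
The proof in \cite{Y} starts from the quasi-canonical form of an affine oper \cite{DS,LVY}. That form rests on the structure theory of the principal Heisenberg subalgebra \cite[Chapter 14]{Kac}, and it has one coefficient for each of the infinitely many exponents. The higher coefficients are removed using the vanishing of twisted de Rham cohomology on the disc. A Riccati equation then identifies the screenings with infinitesimal gauge transformations. Finally one needs to know that a polynomial killed by the screenings is invariant under \emph{all} gauge equivalences. In \cite[\S9.9]{Y} this is taken to hold by construction. The established tool for statements of this kind is the theorem of Feigin and Frenkel \cite{FF} that the screenings obey the Serre relations and make the Fock module of affine Toda theory into a coinduced $\n_+$-module.

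We replace all of these steps by two short arguments about the \emph{mass matrix}
\[
M:\h\to\h,\qquad Mx=\sum_{i} a_i\,(\al_i|x)\,\al_i,\qquad\text{where }\ \delta=\sum_i a_i\al_i .
\]
It is invertible on a subspace $V\subset\h$ of codimension two, because the simple roots are linearly independent.

To compute $W$, we look only at the lowest-degree term of an element. To leading order each screening is a constant vector field. In the sum of the screenings with weights $a_i$ these constant terms cancel, and $M$ appears at the next order. A single commutator formula then shows that the lowest-degree term involves no mode of $V$.

To compute the space of opers, we fix the gauge by induction on the principal grade \emph{plus} the power of $t$. The invertibility of $M$ removes the $V$-component at each step, and we arrive at a Miura oper with values in the remaining two directions.

\subsection{}
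Let us record the origin of the ingredients. The two generators are the familiar chiral currents of the conformal affine Toda model. Aratyn, Ferreira, Gomes and Zimerman \cite{AFGZ} observed that they are the only chiral densities in the family of conservation laws which they construct from the principal Heisenberg subalgebra. The mass matrix, and its expression as a double commutator, are standard in affine Toda theory \cite{Fre,FLO}. Studying the kernel through commutators of the vector fields which define it is the method of characteristic Lie algebras \cite{LSS,Mi}, though we never need to identify the Lie algebra. Passing to the lowest-degree term of a first integral is a classical device, and our commutator recursion is the one behind Kalman's rank test in control theory \cite[Chapter 3]{So}. Fixing a gauge order by order goes back to \cite{DS}. What we add is the observation that $M$ alone controls both sides of \eqref{square}.

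\subsection{}
The plan is as follows. Section~\ref{sec:ff} defines the Fock module and the operators on it, and Section~\ref{sec:cartan} fixes the Cartan data. We compute $W$ in Section~\ref{sec:toda}. In Section~\ref{sec:opers} we classify opers on the disc and deduce Theorem~\ref{main}. Apart from definitions, the only facts we import are the basic properties of $\g$ listed in \S\ref{sec:conv}.

\section{Free fields, screenings and coordinate transformations}\label{sec:ff}
We begin by writing the objects on the left of \eqref{square} in terms of generating series. For now, $\h$ is any finite-dimensional complex vector space with a nondegenerate symmetric form $(\cdot|\cdot)$ and a chosen vector $\rh$. A prime denotes $\del_t$, and $\int$ denotes the antiderivative with zero constant term.

\subsection{The Fock module}
The classical vacuum Fock module $\pi_0$ is the polynomial algebra on modes $x_{-n}$, $n\geq1$, which depend linearly on $x\in\h$. We omit the vacuum vector from the notation. We regard $\pi_0$ as the algebra of polynomial functions of a series $\chi\in\h[[t]]$, by setting
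\begin{equation}\label{modes}
x(t):=\sum_{n\geq1}x_{-n}t^{n-1}=(x|\chi(t)).
\end{equation}

\subsection{Screenings}
For $\lambda\in\h$, let $Q_\lambda$ be the derivation of $\pi_0$ given by
\begin{equation}\label{Q}
Q_\lambda\, x(t)=(\lambda|x)\exp\int\lambda(t).
\end{equation}
Up to sign, the classical screening $\overline S_\lambda:\pi_0\to\pi_\lambda$ of \cite[\S3.3]{Y} is $Q_\lambda$ followed by the shift isomorphism $\pi_0\to\pi_\lambda$. So the two operators have the same kernel.

\subsection{Coordinate transformations}\label{sec:coord}
The Lie algebra $\Der\cO$ has the topological basis $L_k=-t^{k+1}\del_t$, $k\geq-1$. It acts on $\pi_0$ through the modes of the conformal vector
\[
\overline\omega=\tfrac12(\chi(0)|\chi(0))-\rh_{-2}.
\]
Explicitly \cite[\S4.2]{Y}, $L_k$ is the derivation which sends $x_{-n}$ to $n\,x_{k-n}$ if $n>k$, to $k(k+1)(\rh|x)$ if $n=k$, and to zero if $n<k$. In generating series,
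\begin{equation}\label{L}
L_k\,x(t)=\big(t^{k+1}x(t)\big)'+(\rh|x)\,(t^{k+1})''.
\end{equation}
The derivation $L_{-1}$ makes $\pi_0$ a differential algebra. The action of the group $\Aut\cO$ of coordinate changes $\mu(t)=c_1t+c_2t^2+\cdots$, $c_1\neq0$, is defined by exponentiating the $L_k$ with $k\geq0$.

\section{Cartan data}\label{sec:cartan}
Now we take $\h$ to be the Cartan subalgebra of $\g$, and specify $\rh$.

\subsection{Conventions}\label{sec:conv}
The following facts are in \cite[Chapters 1, 2 and 6]{Kac}. The algebra $\g$ has a standard invariant symmetric form $(\cdot|\cdot)$. It is nondegenerate on $\h$, and we use it to identify $\h^*$ with $\h$. The simple roots $\al_i$, $i\in I$, are linearly independent, and $\dim\h=|I|+1$. There are coprime positive integers $a_i$ such that $\delta=\sum_i a_i\al_i$ is orthogonal to every $\al_i$, and this element is central in $\g$. After rescaling the $e_i$, the Chevalley generators satisfy
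\[
[x,e_i]=(\al_i|x)e_i,\qquad [x,f_i]=-(\al_i|x)f_i,\qquad [e_i,f_j]=(e_i|f_j)\,\al_i
\]
for $x\in\h$, where $(e_i|f_j)$ is $1$ if $i=j$ and $0$ otherwise. The principal gradation $\g=\bigoplus_j\g_j$ has finite-dimensional components, with $\g_0=\h$, $\g_1=\bigoplus_i\CC e_i$ and $\g_{-1}=\bigoplus_i\CC f_i$.

Put $h=\sum_i a_i$. Let $\rh\in\h$ be the unique vector with $(\rh|\al_i)=1$ for all $i$ and $(\rh|\rh)=0$. Since $(\rh|\delta)=h\neq0$, the vector $\rh$ and the simple roots form a basis of $\h$, and
\[
\h=\CC\rh\oplus\CC\delta\oplus V,\qquad V:=\{\rh,\delta\}^\perp .
\]
The space $V$ is spanned by the projections $\widetilde\al_i=\al_i-\delta/h$ of the simple roots. We also set
\[
p_{-1}=\sum_i f_i,\qquad p_1=\sum_i a_ie_i,\qquad\text{so that}\quad [p_1,p_{-1}]=\delta .
\]

\subsection{The mass matrix}
The operator $Mx=\sum_i a_i(\al_i|x)\al_i$ on $\h$ is symmetric, and $M\rh=\delta$.

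\begin{lem}\label{mass}
The operator $M$ restricts to an automorphism of $V$. Moreover $M^nx=(\ad p_{-1})^n(\ad p_1)^nx$ for all $x\in\h$ and $n\geq1$.
\end{lem}
\begin{proof}
Let $x\in V$. Then $(\delta|Mx)=0$ and $(\rh|Mx)=(\delta|x)=0$, so $Mx\in V$. If $Mx=0$, then every $(\al_i|x)$ vanishes, by linear independence of the $\al_i$. As $(\rh|x)=0$ too, we get $x=0$.

The relations above give $[p_{-1},[p_1,x]]=Mx$ for all $x\in\h$. The formula for $M^n$ follows because $\delta$ is central, so that $\ad p_1$ and $\ad p_{-1}$ commute.
\end{proof}

\section{Chiral currents of conformal affine Toda}\label{sec:toda}
With the mass matrix in hand we can determine
\[
W:=\bigcap_{i\in I}\ker Q_i\subset\pi_0,\qquad Q_i:=Q_{\al_i}.
\]

\subsection{The two generators}
Define elements $\varphi_n,\omega_n\in\pi_0$ by
\begin{equation}\label{currents}
\varphi=\sum_{n\geq0}\varphi_nt^n=(\delta|\chi),\qquad
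\omega=\sum_{n\geq0}\omega_nt^n=\tfrac12(\chi|\chi)-(\rh|\chi)',
\end{equation}
and let $\cA$ be the subalgebra which they generate. By \eqref{L}, $L_{-1}$ acts on these series as $\del_t$. Hence $\varphi_n=L_{-1}^n\delta_{-1}/n!$ and $\omega_n=L_{-1}^n\overline\omega/n!$.

Write $E_i=\exp\int\al_i(t)$. Then \eqref{Q} says that $Q_i\chi=E_i\al_i$, so
\[
Q_i\varphi=0,\qquad Q_i\omega=\al_i(t)E_i-E_i'=0 .
\]
Thus $\cA\subset W$.

\begin{lem}\label{coords}
The algebra $\pi_0$ is freely generated by $z:=\rh_{-1}$, the $\varphi_n$ and $\omega_n$ with $n\geq0$, and the $x_{-n}$ with $n\geq1$ and $x$ in a basis of $V$.
\end{lem}
\begin{proof}
We have $\varphi_n=\delta_{-n-1}$, while $\omega_n$ equals $-(n+1)\rh_{-n-2}$ plus a polynomial in the modes $y_{-m}$ with $y\in\h$ and $m\leq n+1$. So replacing each $\rh_{-n-2}$ by $\omega_n$ is an invertible triangular change of variables.
\end{proof}

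\subsection{The kernel of the screenings}

\begin{prop}\label{kernel}
We have $W=\cA$.
\end{prop}
\begin{proof}
We use the generators of Lemma~\ref{coords}; throughout the proof, $x,y\in V$. Grade $\pi_0$ by
\[
\deg z=\deg\omega_n=0,\qquad \deg\varphi_n=\deg x_{-n}=1 .
\]
Define $\cA$-linear derivations $\del_{y,n}$ (for $n\geq1$) and $N$, of degrees $-1$ and $0$, by
\begin{align*}
\del_{y,n}\,z&=0, & \del_{y,n}\,x(t)&=(y|x)\,t^{n-1},\\
Nz&=h, & N\,x(t)&=\textstyle\int(Mx)(t).
\end{align*}
They satisfy
\begin{equation}\label{comm}
[\del_{y,n},N]=\tfrac1n\,\del_{My,\,n+1},
\end{equation}
since both sides kill $\cA$ and $z$ and send $x(t)$ to $(y|Mx)\,t^n/n$.

The derivation $Q_i$ is also $\cA$-linear. The coefficients of $\al_i(t)=\widetilde\al_i(t)+\varphi/h$ have degree one, so \eqref{Q} gives
\[
Q_iz=1,\qquad Q_i\,x(t)=(\al_i|x)\Big(1+\int\al_i(t)+\text{terms of degree}\geq2\Big).
\]
Here $(\al_i|x)=(\widetilde\al_i|x)$ and $\sum_i a_i(\al_i|x)=(\delta|x)=0$. Therefore
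\begin{equation}\label{leading}
\begin{aligned}
Q_i&=\del_{\widetilde\al_i,1}+(\text{operators of degree}\geq0),\\
\textstyle\sum_i a_iQ_i&=N+(\text{operators of degree}\geq1).
\end{aligned}
\end{equation}

Let $F\in W$ be nonzero, and let $G$ be its nonzero homogeneous component of lowest degree. By \eqref{leading} we have $NG=0$, and $\del_{y,1}G=0$ for all $y\in V$. Since $MV=V$, it follows from \eqref{comm} by induction on $n$ that $\del_{y,n}G=0$ for all $y$ and $n$. In other words $G\in\cA[z]$. But then $0=NG=h\,\del G/\del z$, so $G\in\cA$.

Now $F-G$ lies in $W$ and has fewer homogeneous components than $F$. By induction on their number, $F\in\cA$.
\end{proof}

\section{Opers and Miura opers on the disc}\label{sec:opers}
It remains to compute the right-hand column of \eqref{square} and to compare the actions of coordinate changes.

\subsection{Definitions}
Let $\op_\g(D)$ be the affine space of connections
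\[
\nabla=\del_t+p_{-1}+b,\qquad b=-\chi+b_1+b_2+\cdots,\qquad \chi\in\h[[t]],\quad b_j\in\g_j[[t]].
\]
The gauge group consists of the elements $e^Y$ with $Y=\sum_{j\geq1}Y_j$ in $\hat\n_+(\cO):=\prod_{j\geq1}\g_j[[t]]$, multiplied by the Baker--Campbell--Hausdorff formula. It acts by
\begin{equation}\label{gauge}
e^Y\nabla e^{-Y}=\nabla+\sum_{k\geq1}\frac1{k!}(\ad Y)^{k-1}\big([Y,p_{-1}+b]-Y'\big).
\end{equation}
The set of orbits is the space of \emph{opers}, $\Op_\g(D)$. (One may also allow invertible series as coefficients of the $f_i$, together with gauge transformations by the adjoint torus. The quotient is the same, since exactly one element of the torus makes these coefficients equal to $1$.) We let $\Fun\Op_\g(D)$ be the algebra of gauge-invariant polynomials in the Taylor coefficients of $b$. Remark~\ref{same} shows that this is the algebra used in \cite{Y}.

The \emph{Miura opers} form the subspace $\MOp_\g(D)\subset\op_\g(D)$ on which all the $b_j$ vanish. So \eqref{modes} is an isomorphism
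\begin{equation}\label{top}
\pi_0\xrightarrow{\ \sim\ }\Fun\MOp_\g(D),
\end{equation}
and the right-hand arrow of \eqref{square} is restriction of functions to this subspace. The sign in front of $\chi$ is that of \cite[\S9.10]{Y}.

\subsection{Two gauge invariants}
Extend the series \eqref{currents} from $\MOp_\g(D)$ to $\op_\g(D)$ by
\[
\varphi=(\delta|\chi),\qquad \omega=\tfrac12(\chi|\chi)-(\rh|\chi)'+(p_{-1}|b_1).
\]

\begin{lem}\label{inv}
The series $\varphi$ and $\omega$ are gauge invariant.
\end{lem}
\begin{proof}
Write $Y_1=\sum_i y_ie_i$ with $y_i\in\cO$. Along the path $e^{sY}\nabla e^{-sY}$, the components $\chi$ and $b_1$ are polynomial in $s$, with $s$-derivatives
\[
\dot\chi=-\sum_i y_i\al_i,\qquad \dot b_1=[Y_2,p_{-1}]+[\chi,Y_1]-Y_1'.
\]
So $\dot\varphi=0$. Invariance of the form gives $(p_{-1}|[Y_2,p_{-1}])=0$, and hence
\[
\dot\omega=-\sum_i y_i(\al_i|\chi)+\sum_i y_i'+\sum_i\big(y_i(\al_i|\chi)-y_i'\big)=0.\qedhere
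\]
\end{proof}

\subsection{A normal form}
Let $\cS\subset\MOp_\g(D)$ be the set of Miura opers with
\[
\chi\in\CC[[t]]\,\rh\ \oplus\ t\,\CC[[t]]\,\delta .
\]
It is defined by the equations $z=0$ and $x_{-n}=0$ for $x\in V$, $n\geq1$. So by Lemma~\ref{coords} the $\varphi_n$ and $\omega_n$ are free polynomial coordinates on $\cS$.

\begin{prop}\label{normal}
Every gauge orbit in $\op_\g(D)$ meets $\cS$.
\end{prop}
\begin{proof}
Give $\g_jt^k$ the weight $j+k$. The operator $\nabla_0=\del_t+\ad p_{-1}$ lowers weight by one. If $Y\in\hat\n_+(\cO)$ has weight $n+1$, then by \eqref{gauge} the element $e^Y$ changes $b$ by $-\nabla_0Y$ plus terms of weight greater than $n$.

Fix $n\geq0$, and write $\equiv$ for congruence modulo the space of all such $\nabla_0Y$. We claim that every element of $\bigoplus_{j=0}^n\g_jt^{n-j}$ is congruent to an element of $(\CC\rh+\CC\delta)t^n$, and to an element of $\CC\rh$ if $n=0$. For $X\in\g_j$ with $1\leq j\leq n$ we have
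\[
0\equiv\nabla_0(Xt^{n+1-j})=(n+1-j)\,Xt^{n-j}+[p_{-1},X]\,t^{n+1-j}.
\]
Iterating, we find constants $c_j\neq0$ such that
\begin{equation}\label{push}
Xt^{n-j}\equiv c_j\,(\ad p_{-1})^jX\;t^n\in\h\,t^n\qquad(X\in\g_j,\ 0\leq j\leq n).
\end{equation}
Next let $x\in\h$ and $Z=(\ad p_1)^{n+1}x\in\g_{n+1}$. Then $[p_{-1},Z]=\nabla_0Z\equiv0$. Applying \eqref{push} to $X=[p_{-1},Z]\in\g_n$ and using Lemma~\ref{mass}, we get
\[
(M^{n+1}x)\,t^n\equiv0 .
\]
Hence $Vt^n\equiv0$, and for $n=0$ also $\delta=M\rh\equiv0$. Together with \eqref{push}, this proves the claim.

We may therefore bring the components of $b$ of weight $0,1,2,\dots$ into the required form in turn, without disturbing those of lower weight. The $Y$ used at step $n$ has weight $n+1$, so the product of these gauge transformations converges.
\end{proof}

\begin{cor}\label{funop}
The map $(\varphi,\omega):\Op_\g(D)\to\cO\times\cO$ is a bijection, and $\Fun\Op_\g(D)$ is the polynomial algebra on the $\varphi_n$ and $\omega_n$.
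\end{cor}
\begin{proof}
The map is well defined by Lemma~\ref{inv}. It is bijective on $\cS$, and $\cS$ meets every orbit. This gives the first statement. An invariant polynomial agrees on $\cS$ with a unique polynomial in the $\varphi_n$ and $\omega_n$. Both are invariant, so they agree everywhere.
\end{proof}

\begin{rem}\label{same}
In \cite[\S9.9]{Y}, $\Fun\Op_\g(D)$ is defined as the polynomial algebra on the Taylor coefficients of the series $\varphi$ and $v_1$ in a quasi-canonical representative
\[
\del_t+p_{-1}-\frac{\varphi}{h}\rh+v_1p_1+(\text{terms of principal grade}\geq2).
\]
On such a connection our two invariants take the values $\varphi$ and $hv_1$. So the two definitions give the same algebra.
\end{rem}

\subsection{Coordinate transformations}\label{sec:equiv}
A change of coordinate $\mu$ acts on $\nabla$ by pullback, followed by the gauge transformation $(\mu')^{\rh}$, which restores the coefficient of $p_{-1}$ to $1$. The result $\nabla^\mu$ has components
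\begin{equation}\label{change}
\chi^\mu=\mu'\cdot(\chi\circ\mu)+\frac{\mu''}{\mu'}\,\rh,\qquad b_j^\mu=(\mu')^{j+1}\cdot(b_j\circ\mu).
\end{equation}
The action on functions is defined by $(\mu F)(\nabla^\mu)=F(\nabla)$. Accordingly, for $k\geq-1$, the function $L_kF$ is the coefficient of $\varepsilon$ in $F(\nabla^\mu)$, where $\mu=t+\varepsilon t^{k+1}$ and $\varepsilon^2=0$. For this $\mu$,
\[
\chi^\mu=\chi+\varepsilon\big((t^{k+1}\chi)'+(t^{k+1})''\rh\big),
\]
which is \eqref{L}. So \eqref{top} is $\Der\cO$-equivariant. It is then $\Aut\cO$-equivariant as well. Indeed, both group actions are by algebra automorphisms, and on the span of $1$ and the $x_{-m}$ with $m\leq n$ they are representations of a connected algebraic quotient of $\Aut\cO$ with the same derivative.

Substituting \eqref{change} into the two invariants, and using $(\rh|\rh)=0$, we find
\begin{equation}\label{law}
\varphi^\mu=\mu'\cdot(\varphi\circ\mu)+h\,\frac{\mu''}{\mu'},\qquad \omega^\mu=(\mu')^2\cdot(\omega\circ\mu).
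\end{equation}
So $\Aut\cO$ and $\Der\cO$ preserve $\Fun\Op_\g(D)$. These formulas also say that Corollary~\ref{funop} classifies opers by an affine connection $\del_t-\varphi/h$ and a quadratic differential $\omega\,dt^2$.

\subsection{Identification of $W$ with $\Fun\Op_\g(D)$}

\begin{proof}[Proof of Theorem~\ref{main}]
The top arrow of \eqref{square} is \eqref{top}. By Corollary~\ref{funop} and Lemma~\ref{coords}, restriction to Miura opers maps $\Fun\Op_\g(D)$ isomorphically onto $\cA$. By Proposition~\ref{kernel}, $\cA=W$. This gives the commutative diagram. The elements $L_{-1}^n\delta_{-1}=n!\,\varphi_n$ and $L_{-1}^n\overline\omega=n!\,\omega_n$ generate $W$ freely, again by Lemma~\ref{coords}.

The top arrow is equivariant by \S\ref{sec:equiv}. Restriction is equivariant because \eqref{change} preserves $\MOp_\g(D)$. Hence $W$ is stable under $\Aut\cO$ and $\Der\cO$, and the other two arrows are equivariant too.
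\end{proof}

\end{document}
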